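\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,algorithmic}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\LL}{\mathcal{L}}

\title{Enumerating Constrained Non-crossing\\ Minimally Rigid Frameworks by a Sweep}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Avis, Katoh, Ohsaki, Streinu and
Tanigawa on listing the non-crossing Laman frameworks that contain a prescribed
set of edges on $n$ generic points. Our algorithm is backtracking, with the
order of the decisions chosen by a right-to-left sweep. It spends $O(n^3)$ time
between consecutive outputs and uses $O(n)$ space, so it meets the better time
bound and the better space bound of their theorem at once. The same sweep shows
that any two of these frameworks are joined by fewer than $n^2$ flips.
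\end{abstract}

\section{Introduction}

Let $P$ be a set of $n\ge3$ points in the plane, no three of them collinear.
An \emph{edge} is a segment joining two points of $P$. Two edges \emph{cross}
if they meet in a point interior to both. A \emph{Laman framework} is a set of
$2n-3$ edges in which any $k\ge2$ points span at most $2k-3$ edges. For generic
$P$ these are the minimally rigid bar-and-joint frameworks on $P$
\cite{Laman}. Given an edge set $F$, we write $\LL$ for the family of
non-crossing Laman frameworks that contain $F$.

Avis, Katoh, Ohsaki, Streinu and Tanigawa \cite{AKOST} proved that $\LL$ can be
listed without repetitions in $O(n^3)$ time per output and $O(n^2)$ space, or
in $O(n^4)$ time per output and $O(n)$ space. They also proved that $\LL$ is
connected by $O(n^2)$ flips. In this paper we derive both results from one
elementary lemma on triangulations.

\medskip\noindent{\bf Novelty.}\quad
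We identify an unknown $L\in\LL$ by asking questions of the form ``is $e$ an
edge of $L$?'', and we list $\LL$ by trying all consistent answers. The
difficulty is to recognize consistent answers, because forbidding edges and
forbidding crossings interact. We avoid it by first asking only about edges
that can be flipped away from every triangulation still under consideration.
Such edges are found by looking at three consecutive neighbors of a point
(Lemma~\ref{lem:ear}). When none is left, a single triangulation remains, and
the rest is a matroid problem. The result is a worst-case delay of $O(n^3)$ in
$O(n)$ space (Theorem~\ref{thm:main}). We quote only the matroid property of
Laman frameworks and textbook facts about triangulations.

\medskip\noindent{\bf Historical Perspective.}\quad
Backtracking with a test that excludes empty branches is a classical listing
method; see Read and Tarjan \cite{RT}. For non-crossing graphs, the reverse
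search of Avis and Fukuda \cite{AF} has been the usual tool. It was applied to
triangulations in \cite{AF,Bes}, to unconstrained Laman frameworks in
\cite{AKOST0}, and to constrained triangulations and spanning trees in
\cite{KT1}.

Our inner loop is Graham's scan \cite{Graham}, with a question asked before
each deletion. Branching on an edge that can always be exchanged is the idea of
a shedding vertex, due to Provan and Billera \cite{PB}. Independence is tested
by the pebble game of Jacobs and Hendrickson \cite{JH}; see also \cite{LS}.

\medskip\noindent{\bf Related previous work.}\quad
The proof in \cite{AKOST} defines a two-case parent function through
constrained Delaunay triangulations and characterizes the children in each
case. Its time bound relies on linear-time Delaunay updates and on a data
structure for rigid components. We need none of these. We do take from
\cite{AKOST} the idea of working in the Laman matroid of a triangulation, and
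of following a diagonal flip by a base exchange.

The closest later work is that of Katoh and Tanigawa \cite{KT2}. They group
non-crossing graphs by their lexicographically largest triangulation. They then
list triangulations, and within each one the graphs that contain its minimal
representative set. For the non-crossing Laman frameworks on a point set this
takes $O(n^2)$ time per output, which is faster than our algorithm. Razen and
Welzl \cite{RW} use a similar grouping, based on Delaunay flips, to count plane
graphs. Our sweep also yields a grouping of this kind, and that idea is not
new. The simplification is that the groups arise as the outcomes of one
seven-line procedure. There is no order on triangulations, no theory of
representative sets, and no separate algorithm for listing triangulations.

\medskip\noindent{\bf Motivating application.}\quad
The problem was posed in \cite{AKOST} for the design of trusses and compliant
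mechanisms. There the bars may not intersect, and $F$ is the set of bars fixed
in advance by the designer.

\section{Preliminaries}

We name the points $1,\dots,n$ in lexicographic order of their coordinates.
After a small shear, which changes no crossings, this is their strict
left-to-right order. The \emph{right end} of an edge $bq$ with $q<b$ is $b$.
Comparing coordinates and finding the orientation of three points take constant
time, and space is counted in words.

A \emph{triangulation} is a maximal non-crossing edge set. It has at most
$3n-6$ edges, and it divides the convex hull of $P$ into triangles that contain
no points of $P$ other than their vertices \cite[Chapter~9]{BCKO}. If two
adjacent triangles form a convex quadrilateral, a \emph{diagonal flip} replaces
their common side by the other diagonal, giving another triangulation.

An edge set is \emph{independent} if any $k\ge2$ points span at most $2k-3$ of
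its edges. The independent sets form a matroid whose bases are the Laman
frameworks \cite{GSS,LS}. Call an edge set \emph{spanning} if it contains a
base. We use the matroid property in the following form: \emph{an independent
subset of a spanning set $S$ extends to a base contained in $S$.} A
\emph{flip} passes from one member of $\LL$ to another by exchanging one edge.
We assume that $F$ is non-crossing and independent, since otherwise $\LL$ is
empty.

The next two lemmas are well known, and we include their proofs.

\begin{lemma}\label{lem:span}
Every triangulation is spanning.
\end{lemma}

\begin{proof}
Order the triangles so that each one after the first shares a side with an
earlier one. Take the three sides of the first triangle. Whenever a later
triangle has a new vertex, take its two sides at that vertex. This gives $2n-3$
edges. Each point is joined to at most two points that appeared before it, so
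any $k\ge2$ points span at most $1+2(k-2)$ of these edges.
\end{proof}

\begin{lemma}[Pebble game \cite{JH}]\label{lem:pebble}
An independent set $I$, initially empty, can be stored in $O(n)$ space so that,
for $uv\notin I$, we can test in $O(n)$ time whether $I+uv$ is independent, and
insert $uv$ if it is.
\end{lemma}

\begin{proof}
Keep $I$ oriented with all out-degrees at most $2$. While $u$ or $v$ has an
outgoing edge, search for a directed path from $u$ or $v$ to a third point of
out-degree at most $1$, and reverse it. Each reversal lowers the total
out-degree of $u$ and $v$, so there are at most four searches. If a search
fails, the set $R$ of points reachable from $\{u,v\}$ spans at least
$2(|R|-2)+1$ edges, and $I+uv$ is dependent. Otherwise $u$ and $v$ end with
out-degree $0$, so every set $R$ containing both spans at most $2|R|-4$ edges.
Then $I+uv$ is independent, and $uv$ may be inserted in either direction.
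\end{proof}

In particular, greedy insertion decides in $O(n^2)$ time and $O(n)$ space
whether a set of $O(n)$ edges is spanning.

\section{Constrained Non-crossing Laman Frameworks}

Let $b$ be a point, and let $Q$ be a list of some points to the left of $b$,
sorted by angle around $b$ from top to bottom.

\begin{defn}[Ear]
A point $q\in Q$ is an \emph{ear} if it has a predecessor $x$ and a successor
$y$ in $Q$, and $xy$ crosses $bq$.
\end{defn}

\begin{lemma}\label{lem:ear}
Let $\Delta$ be a triangulation such that
\begin{itemize}
\item[(A)] if $bq\in\Delta$ and $q<b$, then $q\in Q$;
\item[(B)] no edge $bq$ with $q\in Q$ crosses an edge of $\Delta$ whose right
end is greater than $b$.
\end{itemize}
Then the following hold.
\begin{itemize}
\item[(a)] If $q$ is an ear and $bq\in\Delta$, then a diagonal flip replaces
$bq$ by an edge with both ends to the left of $b$.
\item[(b)] If $bq\in\Delta$ for every ear $q$, then $bq\in\Delta$ for every
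$q\in Q$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $x$ and $y$ be the neighbors of $q$ in $Q$. They lie on opposite sides
of the line $bq$, so $bq$ borders two triangles of $\Delta$. Call them $bqx'$,
on the side of $x$, and $bqy'$, on the side of $y$. The point $x'$ is not
strictly inside the angle $qbx$, since by (A) it would then be a member of $Q$
between $q$ and $x$. Hence either $x=x'$, or $bx$ enters the triangle $bqx'$
and leaves it by crossing $qx'$. In both cases $\angle bqx'\le\angle bqx$, and
$x'<b$ (in the second case by (B)). The same holds for $y'$. Since $xy$ crosses
$bq$,
\[
\angle bqx'+\angle bqy'\ \le\ \angle bqx+\angle bqy\ <\ \pi .
\]
So the quadrilateral $bx'qy'$ is convex at $q$. It is convex at $b$ because
$x'$, $q$ and $y'$ lie to the left of $b$. Thus $bq$ can be flipped to $x'y'$.

(b) Suppose that $z\in Q$ and $bz\notin\Delta$. Then $bz$ enters a triangle
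$buv$ of $\Delta$ and crosses $uv$. We have $u,v<b$ by (B), and so $u,v\in Q$
by (A). The members of $Q$ strictly between $u$ and $v$, of which $z$ is one,
lie beyond the line $uv$ as seen from $b$, since the triangle is empty. Let $q$
be one of them farthest from this line. Its two neighbors in $Q$ lie on or
beyond the line, and no farther from it than $q$. The segment joining them
therefore crosses $bq$, so $q$ is an ear. But $bq$ crosses $uv$, so
$bq\notin\Delta$.
\end{proof}

The procedure in Fig.~\ref{fig:ask} asks yes-or-no questions about edges. An
edge is \emph{accepted} or \emph{rejected} according to the answer. We call
lines 1--7 the \emph{sweep}; lines 8--10 are not used until
Section~\ref{sec:alg}.

\begin{figure}[ht]
\hrule\smallskip
{\bf Procedure} {\sc Ask}.
\smallskip\hrule\smallskip
\begin{tabbing}
10:\quad\=\qquad\=\qquad\=\kill
1:\>$I:=F$; $T:=F$;\\
2:\>{\bf for} $b:=n$ {\bf down to} $2$ {\bf do}\\
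3:\>\>$Q:=$ the points $q<b$ such that $bq$ crosses no edge of $T$,
      sorted around $b$;\\
4:\>\>{\bf while} $Q$ has an ear $q$ with $bq\notin I$ {\bf do}\\
5:\>\>\>take the first such $q$ and ask about $bq$;\\
6:\>\>\>{\bf if} yes, add $bq$ to $I$; {\bf if} no, delete $q$ from $Q$;\\
7:\>\>add to $T$ the edges $bq$ with $q\in Q$;\\
8:\>{\bf for} each $e\in T-I$, in lexicographic order, {\bf do}\\
9:\>\>ask about $e$; {\bf if} yes, add $e$ to $I$;
      {\bf if} no, delete $e$ from $T$;\\
10:\>{\bf return} $I$.
\end{tabbing}
\hrule
\caption{The order in which the edges are decided.}
\label{fig:ask}
\end{figure}

The following properties hold whatever the answers are. No edge is asked about
twice. The set $T$ stays non-crossing, because the edges added in line~7 share
an end and cross no earlier edge of $T$. An edge accepted in the sweep joins
$T$ at the end of its round, so $I$ is non-crossing too. Once rejected, an edge
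is never again in $I$ or $T$.

We say that the answers \emph{agree with} an edge set $G$ if $G$ contains all
accepted edges and no rejected edge.

\begin{lemma}\label{lem:sweep}
Let $G\supseteq F$ be non-crossing, and run the sweep with the answers that
agree with $G$. Then it ends with a triangulation $T\supseteq G$. Moreover,
every triangulation containing $G$ can be turned into $T$ by at most
$\binom n2$ diagonal flips, none of which removes an edge of $G$.
\end{lemma}

\begin{proof}
Take any triangulation $\Delta\supseteq G$. We flip $\Delta$ during the sweep,
keeping $G\subseteq\Delta$, so that at the start of round $b$
\begin{equation}
T=F\cup\{e\in\Delta \mid \text{the right end of $e$ is greater than $b$}\}.
\tag{$*$}
\end{equation}
This is true for $b=n$. Suppose it is true for $b$. The list built in line~3
satisfies (A) because $T\subseteq\Delta$, and it satisfies (B) by $(*)$.

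Accepting an edge changes neither $Q$ nor $\Delta$. If $bq$ is rejected, then
$bq\notin G$. If it lies in $\Delta$, we flip it by Lemma~\ref{lem:ear}(a). The
new edge lies to the left of $b$, so $(*)$, (A) and (B) still hold after $q$ is
deleted from $Q$.

When the while-loop ends, every ear $q$ has
$bq\in I\subseteq G\subseteq\Delta$. By Lemma~\ref{lem:ear}(b) and (A), line~7
adds exactly the edges of $\Delta$ with right end $b$. This proves $(*)$ for
$b-1$. For $b=1$ it says that $T=\Delta$. We made at most one flip per
question.
\end{proof}

\begin{thm}\label{thm:flip}
Any two members of $\LL$ are joined by at most $n^2-3$ flips.
\end{thm}

\begin{proof}
Let $T_0$ be the triangulation found by the sweep when every answer is no.
Given $L\in\LL$, extend it to a triangulation and turn this into $T_0$ by
Lemma~\ref{lem:sweep} with $G=F$. Whenever a diagonal flip removes an edge $e$
of the current framework $L$, extend $L-e$ to a base inside the new
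triangulation, using Lemma~\ref{lem:span}. As $e\notin F$, this is a flip in
$\LL$. So at most $\binom n2$ flips take any member of $\LL$ to one contained
in $T_0$.

Let $L_1,L_2\in\LL$ both lie in $T_0$. Then
$|L_1-L_2|\le(3n-6)-(2n-3)=n-3$. For $e\in L_1-L_2$, extending $L_1-e$ to a
base inside $(L_1\cup L_2)-e$ is a flip that lowers this number by one. The
total is at most $2\binom n2+n-3=n^2-3$.
\end{proof}

By Lemma~\ref{lem:span}, any triangulation containing $F$ contains a member of
$\LL$. So Theorem~\ref{thm:flip} also gives the statement in \cite{AKOST} that
a framework inside the constrained Delaunay triangulation is reached in
$O(n^2)$ flips.

\section{Algorithm}\label{sec:alg}

We now use the whole of {\sc Ask}. A sequence of answers to its first few
questions is \emph{feasible} if it agrees with some member of $\LL$.

\begin{lemma}\label{lem:feas}
Let $I$ and $T$ be the current sets just after a sequence of answers has been
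processed. If all the answers were given in the sweep, the sequence is feasible
if and only if $I$ is independent. Otherwise, it is feasible if and only if $I$
is independent and $T$ is spanning.
\end{lemma}

\begin{proof}
(``only if''-part.) Suppose that the answers agree with $L\in\LL$. Then
$I\subseteq L$. If the sweep is over, it ended with $T\supseteq L$ by
Lemma~\ref{lem:sweep}, and line~9 has deleted only edges outside $L$. So $T$ is
spanning.

(``if''-part.) In the first case, the answers so far agree with the
non-crossing set $G=I$. Finish the sweep with the answers that agree with $G$.
This leaves $I$ unchanged, and $T$ becomes spanning by Lemmas~\ref{lem:sweep}
and~\ref{lem:span}. In both cases we now have a non-crossing spanning set
$T\supseteq I$ with no rejected edge. Extend $I$ to a base inside $T$. This
base belongs to $\LL$ and agrees with the answers.
\end{proof}

In particular, the empty sequence is feasible. Suppose that a feasible sequence
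is followed by a question about $e$. Then \emph{yes} is feasible exactly when
$I+e$ is independent. The answer \emph{no} is always feasible in the sweep, and
in line~9 it is feasible exactly when $T-e$ is spanning. The algorithm is given
in Fig.~\ref{fig:enum}.

\begin{figure}[ht]
\hrule\smallskip
{\bf Algorithm} Listing $\LL$.
\smallskip\hrule
\begin{enumerate}
\item Run {\sc Ask}, answering no whenever this is feasible. Let $L$ be the
result.
\item Output $L$.
\item Run {\sc Ask} with the answers that agree with $L$. Let $e$ be the last
edge that was rejected although yes was feasible. If there is none, stop.
\item Run {\sc Ask} again. Agree with $L$ before $e$, accept $e$, and from then
on answer no whenever this is feasible. Let $L$ be the new result, and go to
Step~2.
\end{enumerate}
\hrule
\caption{The enumeration algorithm.}
\label{fig:enum}
\end{figure}

\begin{thm}\label{thm:main}
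The non-crossing Laman frameworks on $P$ that contain $F$ can be listed without
repetitions in $O(n)$ space, with $O(n^3)$ time before the first output,
between consecutive outputs, and after the last.
\end{thm}

\begin{proof}
The feasible sequences form a binary tree, in which we put no before yes. A
feasible sequence can always be continued by agreeing with a framework that it
already agrees with. So the leaves are the feasible sequences that complete a
run of {\sc Ask}. Each $L\in\LL$ agrees with exactly one leaf, because {\sc Ask}
is deterministic. At that leaf $I\subseteq L\subseteq T$, as in the proof of
Lemma~\ref{lem:feas}, and $I=T$ after lines 8--9, so the run returns $L$. Thus
the leaves correspond one-to-one to the members of $\LL$. Step~1 finds the
first leaf, and Steps 3 and 4 pass from a leaf to the next one, if there is
one.

It remains to bound the cost of one run. We store $I$ as in
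Lemma~\ref{lem:pebble}; inserting $F$ takes $O(n^2)$ time. Since $|T|\le3n-6$,
line~3 takes $O(n^2)$ time in each of the $n-1$ rounds. We keep a mark on each
$q\in Q$ with $bq\in I$, so one scan of $Q$ finds the next question. The sweep
asks at most $\binom n2$ questions. Each takes $O(n)$ time for this scan, for
looking up the edge in $L$, and for testing its independence from $I$. Line~9
asks $O(n)$ questions, and each takes $O(n^2)$ time to test whether $T-e$ is
spanning. So a run takes $O(n^3)$ time, and there are at most two runs between
outputs. Besides the input we store only $I$, $T$, $Q$, $L$, one edge $e$, and
the work space of Lemma~\ref{lem:pebble}. This is $O(n)$ space.
\end{proof}

For an example, let $F=\emptyset$ and let the points $1,\dots,5$ be $(0,0)$,
$(1,4)$, $(2,-4)$, $(3,1)$, $(7,0)$. Round $5$ starts with $Q=(2,4,1,3)$, whose
only ear is $1$. If $51$ is rejected, round $4$ asks about $41$. There are no
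other questions in the sweep. The table shows its three outcomes, with the hull
edges $21,31,52,53$ omitted from $T$. Together they give all $18$ frameworks.
\begin{center}
\begin{tabular}{lllc}
answers & $I$ & interior edges of $T$ & bases $L$ with $I\subseteq L\subseteq T$\\
\hline
no, no  & $\emptyset$ & $54,\ 43,\ 42,\ 32$ & 6\\
no, yes & $\{41\}$    & $54,\ 43,\ 42,\ 41$ & 7\\
yes     & $\{51\}$    & $54,\ 51,\ 42,\ 41$ & 5
\end{tabular}
\end{center}

\section{Conclusions}

Asking about ears first reduces the enumeration of constrained non-crossing
Laman frameworks to plain backtracking. Rigidity enters only through the
matroid property and Lemmas~\ref{lem:span} and~\ref{lem:pebble}. The method
therefore lists, with polynomial delay, the constrained non-crossing bases of
any matroid on the edges that has a polynomial-time independence test and in
which every triangulation is spanning. Spanning trees are one example, for
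which a faster special algorithm is known \cite{KT1}.

\end{document}
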